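\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\newcommand{\bC}{{\bf C}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bff}{{\bf f}}
\newcommand{\wF}{\widetilde{F}}
\newcommand{\wV}{\widetilde{V}}
\newcommand{\wJ}{\widetilde{J}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cY}{{\cal Y}}

\title{Recovery of higher-dimensional fibrations\\
from the universal degenerating family\\ of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{footnotesize}
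\noindent{\bf Contents}

\noindent \S1 {\bf Introduction}

\S1.1 The recovery problem in higher dimension

\S1.2 Statement of the results

\noindent \S2 {\bf Limit maps and orbifold pull-backs}

\noindent \S3 {\bf Recovery for arbitrary monodromy}

\S3.1 The logarithmic differential of a limit map

\S3.2 The criterion and the equisymmetric strata

\noindent \S4 {\bf The exact criterion for periodic monodromy}

\S4.1 Filtered coverings

\S4.2 Sharpness of the genus bound

\noindent \S5 {\bf Recovery at normal crossing fibers}

\S5.1 Initial polynomials

\S5.2 Uniqueness of the limit map

\S5.3 A converse and examples

\noindent{\bf References}
\end{footnotesize}

\section{Introduction}

Ashikaga and Matsumoto \cite{AM} built the universal degenerating family
$\overline{Y}_g^{orb}\to\overline{M}_g^{orb}$ out of Kuranishi families of stable curves.
Their Main Theorem IV says that every fibered complex surface of genus $g\geq2$ is an orbifold pull-back of it.
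They expected the same over bases of all dimensions \cite[\S4.3]{AM}.
This fails in general, already for the versal deformation of a cuspidal curve.

Our aim is to find the singular fibers at which it is true.
We give conditions on a fibered surface under which \emph{every} flat fibration containing it,
over a normal base of any dimension, is again a pull-back near the given fiber.

In \S1.1 we formulate the problem and recall earlier work. The results are stated in \S1.2.

\subsection{The recovery problem in higher dimension}

A \emph{fibration} is a flat proper holomorphic map $\bff:X\to B$ to a connected normal complex space,
whose fibers over a dense Zariski open set $B^0$ are Riemann surfaces of genus $g\geq2$.
The charts of the universal degenerating family are covered by standard Kuranishi families \cite[Th.~4.4]{AM}.
So the local meaning of a pull-back is the following.

\begin{definition}\label{defrec}
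We say that $\bff$ is \emph{recovered at} $b\in B$ if there are
\begin{itemize}
\item a neighborhood $V$ of $b$ and a finite Galois covering $\wV\to V$ with group $G$,
unramified over $B^0$, with $\wV$ normal;
\item a standard Kuranishi family $\cY\to U$ of a stable curve $C$, an inclusion $G\subset{\rm Aut}(C)$,
and an equivariant holomorphic map $\wJ:\wV\to U$,
\end{itemize}
such that $X^\sharp=(\wJ^*\cY)/G$ is isomorphic to $X$ over $V\cap B^0$.
\end{definition}

If $\dim B=1$, then $\wV$ is a disk and $X^\sharp$ is the orbifold model of \cite[\S6.2]{AM}.
In general the chart $\wV$, like $B$ itself, may be singular.

A \emph{degeneration} is a fibration $f:M\to\Delta$ over a disk with coordinate $t$, smooth for $t\neq0$,
such that $M$ is normal and has a contraction ${\rm cont}:M\to M^\sharp$ to the orbifold model.
The normally minimal model and $M^\sharp$ itself are examples.
We write $F$ for the central fiber, $\wF$ for its stable reduction, and $\mu$ for the automorphism of $\wF$ given by the monodromy.
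The reduced central fiber of $M^\sharp$ is the target of the quotient map
$$\pi:\wF\longrightarrow F^\sharp=\wF/\langle\mu\rangle .$$
Its components are the \emph{cores}.
A node of $\wF$ is \emph{amphidrome} if a power of $\mu$ exchanges its branches.

An \emph{extension} of $f$ is a fibration $\bff:X\to B$ with a holomorphic map $(\Delta,0)\to(B,b)$
along which $\bff$ pulls back to $f$. We call it recovered if it is recovered at $b$.
No condition is imposed on the singularities of $X$ or on the discriminant.

The closest earlier results need information on the whole family.
De Jong--Oort \cite{dJO} and Mochizuki \cite{Mo} extend families of curves across normal crossing and toroidal boundaries.
Cautis \cite{Ca} proved that the moduli map of a family over a normal variety extends exactly where
the local monodromy group is virtually abelian.
Abramovich--Vistoli \cite{AV} studied families of fibered surfaces which are pull-backs by definition.
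For reduced fibers with non-nodal singularities, the varying stable limits are described by
Hassett \cite{Ha} and Casalaina-Martin--Laza \cite{CL}.
Our hypotheses concern only the one-parameter family $f$, and the new cases are non-reduced fibers.

\subsection{Statement of the results}

The results fall into three parts.

\medskip
{\bf (A)} Let $C$ be a component of the normalization of $\wF$.
It is a cyclic covering of a normalized core $W$. Let $\lambda_z$ be the ramification index at $z\in C$, and put
$$D_C=\sum_{z\in C} m_z\,z,\qquad
m_z=\begin{cases}4\lambda_z&\text{if $z$ lies over an amphidrome node,}\\ 2\lambda_z-2&\text{otherwise.}\end{cases}$$
Without amphidrome nodes, $D_C$ is twice the ramification divisor.
Put $d_W=\deg D_C/\deg(C\to W)$.
An ordinary branch point of index $\lambda$ contributes $2-2/\lambda$ to $d_W$, and the image of an amphidrome node contributes $4$.

\medskip\noindent
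{\bf Main Theorem I} (Th.~\ref{thI}, Prop.~\ref{generic})
\emph{If $h^0(C,D_C)=1$ for all $C$, then every extension of $f$ is recovered.
If each core satisfies $d_W=0$ or $g(W)>d_W$, this hypothesis holds on a dense Zariski open subset
of the equisymmetric stratum of $(\wF,\mu)$.}

\medskip
All valencies and screw numbers are allowed, and the bound on $g(W)$ does not grow with the multiplicities.
The inequality $g(W)>d_W$ cannot be weakened.
It is the exact threshold for the periodic monodromies of order greater than two whose branch points all have index two
(Example \ref{sharp}).

\medskip
{\bf (B)} Suppose that the monodromy is periodic, so that $C=\wF$ and $W=F^\sharp$ are smooth.
The eigenspaces of $\mu$ give the algebra $\pi_*\cO_C$ a natural filtration.
We call $(C,\mu)$ \emph{rigid} if the covering $\pi$ cannot be deformed, together with this filtration,
while the associated graded algebra stays fixed (Def.~\ref{defrigid}).
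This is a finite-dimensional algebraic condition on $(C,\mu)$.

\medskip\noindent
{\bf Main Theorem II} (Th.~\ref{thII})
\emph{Assume $g(W)\geq1$. All extensions of all orbifold models with stable reduction $(C,\mu)$ are recovered
if and only if $(C,\mu)$ is rigid. For $g(W)=0$, rigidity is still sufficient.}

\medskip
{\bf (C)} Recovery does not require cores of large genus.
Let $M$ be smooth, and let $F$ be reducible with normal crossings and with coprime multiplicities on the two branches of each node.
Let $W$ be a component of multiplicity $n\geq2$.
For a node $p\in W$, let $a_p$ be the multiplicity of the other branch, and call $p$ \emph{descending} if $a_p<n$.
Put $L=\cO_M(F_{\rm red})|_W$ and $e=\deg L$. Consider two conditions on $W$.
\begin{itemize}
\item[(a)] $h^0\bigl(W,\,(n-1)\sum_{p\ {\rm descending}}a_p\,p\bigr)=1$.
\item[(b)] We have $n/2<a_p<5n/4$ for all $p$.
For some $a$ with $n/2<a<n$, the set $E$ of nodes with $a_p=a$ and the set $E'$ of the other descending nodes satisfy
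$$|E|>4e,\qquad |E|+2|E'|>6e,\qquad H^0(W,L(-E'))=0.$$
\end{itemize}

\noindent
{\bf Main Theorem III} (Th.~\ref{thIII})
\emph{If every multiple component satisfies {\rm (a)} or {\rm (b)},
then any fibration is recovered at each point whose fiber is isomorphic to $F$.}

\medskip
Here the fibration need not contain $f$.
For some topological types with only rational components, the hypothesis holds for every analytic structure.
In other cases the vanishing in (b) is also necessary (\S5.3).

In all three theorems, the normalization of $X$ contracts holomorphically onto $X^\sharp$, as it does for surfaces.
If $\bff$ is recovered at every point, the local pull-backs form a global one (\S2).
We do not obtain a necessary and sufficient condition for all non-periodic monodromies, or for periodic ones with a rational core.

\section{Limit maps and orbifold pull-backs}

This section reduces recovery to the uniqueness of limits of smooth fibers. The arguments are standard.

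Let $\bff:X\to B$ be a fibration and $b\in B$.
An ample line bundle on the fiber over $b$ extends to a neighborhood, because $R^2\bff_*\cO_X=0$.
So we may assume $X\subset\bP^m\times B$.
The smooth fibers define a map from $B^0$ to the projective moduli space of stable maps to $\bP^m$ \cite{FP}.
It factors through the holomorphic map from $B$ to the Hilbert scheme, hence it is meromorphic.
Let $\Gamma$ be the normalization of its graph.
The fiber $\Gamma_b$ is compact, and it is connected because $B$ is normal.
Each $\gamma\in\Gamma_b$ gives a stable map $u_\gamma$ to $\bff^{-1}(b)$, called a \emph{limit map}.

A neighborhood of $\gamma$ in $\Gamma$ has a finite normal covering $S$ carrying a family of stable maps
$\cC\to X\times_BS$, which is an isomorphism over $B^0$. We call $S$ a \emph{chart}.
An \emph{arc through} $\gamma$ is a holomorphic disk $T\to S$, with coordinate $\tau$,
whose center lies over $\gamma$ and whose other points lie over $B^0$.
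We put $X_T=X\times_BT$.

\begin{lemma}\label{rec}
The fibration is recovered at $b$ if and only if the sources of all limit maps have the same stabilization.
This holds outside an analytic subset of $B$ of codimension at least two.
\end{lemma}

\begin{proof}
The condition says that the meromorphic moduli map $J:B\dashrightarrow\overline M_g$ is holomorphic at $b$.
This gives its necessity and the last assertion.

Suppose that it holds, with $J(b)=[C]$.
Choose $V$ with $J(V)$ relatively compact in $U/{\rm Aut}(C)$.
The triples $(q,s,\iota)$, with $q\in V\cap B^0$, $s\in U$ and $\iota:X_q\cong\cY_s$,
form an ${\rm Aut}(C)$-torsor over $V\cap B^0$.
Take a connected component and extend it to a normal finite covering $\wV$ of $V$ by the theorem of Grauert--Remmert.
The bounded map $(q,s,\iota)\mapsto s$ extends to the required $\wJ$.
\end{proof}

The pairs $(\wV,G)$ just constructed are charts of the normalized closure of $B^0$ in the product of $B$
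with the stack of stable curves. So they patch when $\bff$ is recovered everywhere.
For $\dim B=1$ this gives back the pull-back theorem of \cite{AM}.

Now assume that $\bff^{-1}(b)$ is the central fiber $F$ of a degeneration $f$. Let
$$v_\gamma:C_\gamma\longrightarrow F^\sharp$$
be the stabilization of the map ${\rm cont}\circ u_\gamma$. It depends continuously on $\gamma$ \cite{BM}.
We call $\gamma$ \emph{standard} if $v_\gamma\cong\pi$. This is a closed condition.
If $\bff$ extends $f$, the disk $\Delta$ determines a standard point $\gamma_f$.

\begin{lemma}\label{std}
If all points of $\Gamma_b$ are standard, then $\bff$ is recovered at $b$,
and the normalization of $X$ maps holomorphically onto $X^\sharp$ over a neighborhood of $b$.
\end{lemma}

\begin{proof}
Lemma \ref{rec} applies with $C=\wF$.
The closure of the graph of $X\dashrightarrow X^\sharp$ is the image of the families $\cC$, so it is analytic.
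A point $q\in F$ corresponds only to images of points of the finite set ${\rm Aut}(\wF)\cdot\pi^{-1}({\rm cont}(q))$.
Hence the graph is finite and bimeromorphic over $X$ near $F$.
\end{proof}

\section{Recovery for arbitrary monodromy}

In \S3.1 we use flatness to attach a logarithmic differential to a limit map.
It detects branch points which have moved.
In \S3.2 we rescale these differentials to produce a section of $D_C$.

\subsection{The logarithmic differential of a limit map}

Let $\bff$ be an extension of $f$.
Call a point of $F^\sharp$ \emph{special} if it is the image of a node or of a ramification point,
or if ${\rm cont}$ is not an isomorphism over it.
Let $F^\circ$ be the complement of the special points. Over $F^\circ$ the maps $u_\gamma$ and $v_\gamma$ agree.

Near a point of $F^\circ$, the surface $M$ has coordinates $(x,y)$ with $t=\theta y^n$.
Here $\theta$ is a unit and $n$ is the multiplicity of the core, which is also the degree of $\pi$ over it.
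By flatness, $X$ is locally a hypersurface $h=0$ in $M\times B$, with $h=t$ over $b$.

\begin{lemma}\label{eta}
For each $\gamma\in\Gamma_b$ with $v_\gamma$ finite, there is a meromorphic differential $\eta_\gamma$
on the normalization of $C_\gamma$ with the following properties.

{\rm (i)} On each component, $\eta_\gamma=d\log\Phi$ for a meromorphic function $\Phi$.

{\rm (ii)} Near a point over $F^\circ$ at which $v_\gamma$ is \'etale,
$\eta_\gamma$ is holomorphic and varies continuously with $\gamma$ in a chart.

{\rm (iii)} If $\eta_\gamma=0$, then $v_\gamma$ is \'etale over $F^\circ$.

{\rm (iv)} $\eta_{\gamma_f}=0$.
\end{lemma}

\begin{proof}
At a point as in (ii), $x$ is a fiber coordinate of $\cC\to S$.
The nearby smooth fibers are graphs over the $x$-axis, so $\partial_yh$ does not vanish on them.
Thus the divisor of $\partial_yh$ on $\cC$ comes from $S$.
Its logarithmic derivative along the fibers has no pole in codimension one, and is holomorphic by normality. Put
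$$\eta_\gamma=\bigl(n\,d\log\partial_yh-d\log\theta\bigr)\big|_{C_\gamma}.$$

We check that this is independent of the choices and satisfies (i).
Take an arc through $\gamma$, a component of $C_\gamma$, and the core $W$ under it.
Since $X_T\to T$ is projective, its relative dualizing sheaf has a meromorphic section $\omega$
which generates it at the general point of $W$. Locally $\omega=H\,dx/\partial_yh$.

The restriction of $\omega$ to $W$ is the meromorphic section $H\,dx\wedge dy$ of $K_M|_W$.
The residue of its $n$-th power divided by $t$ is a meromorphic $n$-differential
$\kappa=H^n\theta^{-1}dx^{\otimes n}$ on $W$.
On the other hand, the leading coefficient in $\tau$ of the pull-back of $\omega$ to $\cC$
is a meromorphic differential $\omega_0$ on our component.
Locally $\omega_0=H\,dx/\phi$, where $\phi$ is the leading coefficient of $\partial_yh$. Therefore
$$\Phi=v_\gamma^*\kappa/\omega_0^{\,n}=\phi^n/\theta$$
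is a meromorphic function on the component, and $\eta_\gamma=d\log\Phi$. This proves (i) and (ii).

Suppose $\eta_\gamma=0$, and let $w\in F^\circ$.
Consider the discriminant in $y$ of the Weierstrass polynomial of $X_T$ at $w$.
Its leading coefficient in $\tau$ is, up to a unit, the product of the values of $\phi$ on the $n$ sheets.
Since $\phi^n/\theta$ is a non-zero constant on each sheet, this product does not vanish at $w$.
So, after a finite base change, the normalization of $X_T$ near $w$ consists of $n$ disjoint graphs.
Curves contracted by the map from $\cC$ to this smooth surface would form rational trees, which stability excludes.
This proves (iii).

For $\gamma_f$ we may use the equation $\theta y^n-t$ of $M$ over $\Delta$.
The leading term of $(\partial_yh)^n$ is $n^n\theta t^{n-1}$, which gives (iv).
\end{proof}

\subsection{The criterion and the equisymmetric strata}

\begin{theorem}\label{thI}
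If $h^0(C,D_C)=1$ for every component $C$ of the normalization of $\wF$, then every extension of $f$ is recovered.
\end{theorem}

\begin{proof}
Let $Z\subset\Gamma_b$ be the set of standard points with $\eta_\gamma=0$.
By Lemma \ref{eta} it is closed and contains $\gamma_f$.
Since $\Gamma_b$ is connected, by Lemma \ref{std} it suffices to show that $Z$ is open.
Let $\gamma_k\to\gamma\in Z$ in a chart, and write $C_k,v_k,\eta_k$ for the corresponding objects.

{\it Step 1.} We locate the poles of $\eta_k$.
For large $k$, the curve $C_k$ is a small deformation of $\wF$ and $v_k$ is finite.
Over any fixed compact subset of $F^\circ$, the map $v_k$ is the same \'etale covering as $\pi$.
A neighborhood of a point of $\wF$ over a special point deforms to a disk $|z|<1$,
or, at a node, to $\{zz'=\epsilon_k,\ |z|,|z'|<1\}$.
At a non-amphidrome node $\epsilon_k=0$, since the two ends map to different branches of $F^\sharp$.

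The poles of $\eta_k$ are simple. They lie over special points, at critical points of $v_k$, or at nodes.
Let $\lambda$ be the ramification index of $\pi$ at the point considered.
By the argument principle:
\begin{itemize}
\item A disk contains at most $\lambda$ points over the special point and at most $\lambda-1$ critical points.
So there are at most $2\lambda-1$ poles. The same holds on a branch of a non-amphidrome node.
\item A branch of an amphidrome node with $\epsilon_k=0$ has at most one more pole, at the node.
\item An annulus with $\epsilon_k\neq0$ contains at most $2\lambda$ points over the special point
and at most $2\lambda$ critical points. So there are at most $4\lambda$ poles.
\end{itemize}
In each case the poles tend to the central point.

{\it Step 2.} Suppose that $\eta_k\neq0$ for infinitely many $k$.
Let $K\subset\wF$ be the preimage of the complement of small neighborhoods of the special points,
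chosen so that the boundary circles of Step 1 lie in the interior of $K$.
On $K$ the forms $\eta_k$ tend to zero and have periods in $2\pi i\bZ$.
Hence they are exact on $K$ for large $k$. Put $\eta_k'=\eta_k/\max_K|\eta_k|$, using any fixed metric.

On a disk with poles $z_i$, the function $\prod_i(z-z_i)\cdot\eta_k'/dz$ is holomorphic and uniformly bounded on the boundary.
So it is uniformly bounded.
On an annulus the same holds for $\prod_i(z-z_i)\cdot\eta_k'/(dz/z)$, because $dz/z=-dz'/z'$,
and likewise with $z'$ in place of $z$.
By Montel's theorem a subsequence converges, uniformly on $K$,
to a non-zero meromorphic differential $\eta'$ on the normalization of $\wF$.
By Step 1, its pole at a point $z$ has order at most $m_z+1$.
It is exact on $K$, which is a deformation retract of $\pi^{-1}(F^\circ)$.
Thus $\eta'=d\psi$ with $\psi\in H^0(C,D_C)$ on each component.
This contradicts the hypothesis.

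{\it Step 3.} So $\eta_k=0$ for large $k$, and $v_k$ is \'etale over $F^\circ$.
It agrees with $\pi$ over a deformation retract of $F^\circ$, hence over $F^\circ$.
In particular the boundary circles of Step 1 bound punctured disks, and all $\epsilon_k$ vanish.
The curves $C_k$ and $\wF$ thus have the same normalization, with the same pairs of points glued.
Hence $v_k\cong\pi$ and $\gamma_k\in Z$.
\end{proof}

By \cite[Th.~5.17(i)]{AM}, a component of the equisymmetric stratum is the product of the Teichm\"uller spaces
of the normalized cores, pointed at the branch points and at the images of the nodes.

\begin{prop}\label{generic}
If each core satisfies $d_W=0$ or $g(W)>d_W$, then the hypothesis of Theorem \ref{thI}
holds on a dense Zariski open subset of the stratum.
\end{prop}

\begin{proof}
The condition is Zariski open, and it is automatic if $d_W=0$.
Let $W$ have genus $\bar g>d_W>0$ and $s$ marked points, and suppose $h^0(C,D_C)>1$.
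Then $H^0(C,D_C)$ contains a non-constant eigenfunction $\psi$ of the covering group.
A power of $\psi$ is a meromorphic function $\chi$ on $W$ of bounded degree.
Its poles are marked points, and it has at most $d_W$ distinct unmarked zeros.

Let $r$ be the number of distinct zeros and poles of $\chi$, of which $r_0$ are marked.
By the Hurwitz formula, $\chi$ has at most $2\bar g-2+r$ other branch values.
Up to a common factor, these determine $W$ and the $r$ points up to finitely many choices.
So the pointed curves in question depend on at most
$$(2\bar g-3+r)+(s-r_0)\leq2\bar g-3+s+d_W<3\bar g-3+s$$
parameters.
\end{proof}

\section{The exact criterion for periodic monodromy}

In \S4.1 we show that the limit maps near $\pi$ carry filtrations, and that filtered coverings give rise to extensions.
For order two, this is the familiar relation between ribbons and double coverings (see Fong \cite{Fo}).
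In \S4.2 we test the bound of Main Theorem I.

\subsection{Filtered coverings}

Let $M=M^\sharp$, let $C=\wF$ be smooth, and let $\mu$ have order $n\geq2$. Put $\epsilon=e^{2\pi i/n}$.
Then $M$ is the quotient of a smooth family over the disk $u^n=t$,
by an automorphism which extends $\mu$ and sends $u$ to $\epsilon u$.
Let $\cL_j\subset\pi_*\cO_C$ be the line bundle on $W$ on which $\mu^*=\epsilon^{-j}$. Let
$$\cB=\cL_0\oplus\cL_1\oplus\cdots\oplus\cL_{n-1}$$
be the graded algebra with the product of $\pi_*\cO_C$, except that products of degree at least $n$ are zero.
If $I_j\subset\cO_F$ is the ideal of functions divisible by $u^j$, then $\bigoplus I_j/I_{j+1}=\cB$.

\begin{definition}\label{defrigid}
A \emph{filtered covering} is a map $v:C'\to W$ of degree $n$ from a smooth curve,
with a flag of subbundles $\cO_W=\cA_0\subset\cdots\subset\cA_{n-1}=v_*\cO_{C'}$
such that $\cA_i\cA_j\subset\cA_{i+j}$ and ${\rm gr}\,\cA\cong\cB$.
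The \emph{standard} one is $\pi$, with $\cA_j=\cL_0\oplus\cdots\oplus\cL_j$.
We call $(C,\mu)$ \emph{rigid} if $v\cong\pi$ for all filtered coverings near the standard one.
\end{definition}

Near the standard one, the filtered coverings form a closed analytic subset
of the relative space of flags over the deformation space of $\pi$.

\begin{theorem}\label{thII}
If $(C,\mu)$ is rigid, every extension of $f$ is recovered.
If $g(W)\geq1$ and $(C,\mu)$ is not rigid, the degeneration $(C\times\Delta)/\langle(\mu,\epsilon)\rangle$
has an extension which is not recovered.
\end{theorem}

\begin{proof}
{\it Step 1.} Let $\gamma$ be a standard point of an extension, and $S$ a chart.
Over a small disk in $F^\circ$, the family $\cC$ consists of graphs $y=y_i(x,s)$, $i\in\bZ/n\bZ$,
indexed cyclically by means of $\mu$.
They are disjoint over $B^0$. So $y_i-y_j$ is a unit times a function on $S$.
The ideal it generates defines the intersection of two graphs, and does not depend on the coordinates.
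As $C$ is connected, continuation along paths shows that all $y_{i+1}-y_i$ generate the same ideal $(\rho)$, with $\rho\in\cO_S$.

Let $\bar y$ be the mean of the $y_i$, and let $N$ be the normal bundle of $F^\circ$ in $M$.
The functions $(y_i-\bar y)/\rho$ are holomorphic.
Fix $K$ as in the proof of Theorem \ref{thI}.
For $\gamma'\in\Gamma_b$ near $\gamma$, they define on $K$ a section $\zeta_{\gamma'}$ of the pull-back of $N$.
It has trace zero, is continuous in $\gamma'$, and is canonical up to a scalar.
At a standard point it is defined over all of $F^\circ$, and $\zeta_\gamma-\mu^*\zeta_\gamma$ has no zero there.
For $\gamma_f$ it is the tautological section $\zeta$, with $\theta\zeta^n=1$.

Let $Z$ be the set of standard points with $\zeta_\gamma\in\bC^*\zeta$. It is closed and non-empty.
To prove the first assertion, we show that $Z$ is open if $(C,\mu)$ is rigid.

{\it Step 2.} Let $\gamma'$ be near $\gamma\in Z$, and put $v=v_{\gamma'}$.
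Take an arc through $\gamma'$, and put $\delta={\rm ord}_\tau\rho$.
Over this arc the map $\cC\to X_T$ is finite. Let $\cE\supset\cO_{X_T}$ be the direct image of $\cO_{\cC}$.
The function $Y=(y-\bar y)/\tau^\delta$ separates the sheets over $K$, hence over the general point of $W$. At such a point
\begin{equation}\label{lattice}
\cO_{X_T}=\bigoplus_{j<n}\bC\{x,\tau\}\,\tau^{j\delta}Y^j\ \subset\ \cE=\bigoplus_{j<n}\bC\{x,\tau\}\,Y^j.
\end{equation}
Let $\cA_j\subset\cE/\tau\cE=v_*\cO$ be the saturation of the image of $\cE\cap\tau^{-j\delta}\cO_{X_T}$.
By (\ref{lattice}), it consists generically of the polynomials of degree at most $j$ in $Y$.
So $\cA$ is a multiplicative flag, and $y^j\mapsto Y^j$ identifies $\cB$ with ${\rm gr}\,\cA$ generically.

We claim that the induced maps
\begin{equation}\label{det}
\cL_0\otimes\cdots\otimes\cL_j\longrightarrow\det\cA_j
\end{equation}
are holomorphic everywhere.
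At any point of $W$, lift a coordinate $x$ to $X_T$.
Both $\cO_{X_T}$ and $\cE$ are free over $\bC\{x,\tau\}$.
By (\ref{lattice}), the map $\bigwedge^{j+1}\cO_{X_T}\to\bigwedge^{j+1}\cE$ is divisible by $\tau^{\delta j(j+1)/2}$.
After this division and reduction modulo $\tau$, it is generically the composite
$$\textstyle\bigwedge^{j+1}\cO_F\to\det(\cO_F/I_{j+1})\to\det\cA_j\to\bigwedge^{j+1}v_*\cO,$$
whose middle arrow is (\ref{det}).
The first arrow is surjective and the last is the inclusion of a subbundle. This proves the claim.
In particular $\deg\cA_j\geq\sum_{i\leq j}\deg\cL_i$.

{\it Step 3.} Let $\gamma'$ run through a sequence tending to $\gamma$.
The degrees of the $\cA_j$ are bounded.
So, along a subsequence, they are constant and the $\cA_j$ converge in the relative Quot scheme.
Since $\zeta_{\gamma'}\to\zeta_\gamma$ on $K$, the limit is a subsheaf of $\cL_0\oplus\cdots\oplus\cL_j$.
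By Step 2 it has the same degree, so it is the whole of it, and the maps (\ref{det}) are isomorphisms.
We thus obtain filtered coverings which converge to the standard one.
By rigidity, $\gamma'$ is eventually standard.

Then $(\zeta_{\gamma'}-\mu^*\zeta_{\gamma'})/\zeta$ is a meromorphic function on $C$,
because $\zeta_{\gamma'}$ is the inclusion of $\cL_1$ as the trace-free part of $\cA_1$.
It has no zeros or poles over $F^\circ$, and it is close to a non-zero constant on $K$.
By the argument principle it is constant.
Hence $\zeta_{\gamma'}-c\zeta$ is $\mu$-invariant for some $c\neq0$, and it vanishes since its trace is zero.
So $\gamma'\in Z$, and Lemma \ref{std} gives the first assertion.

{\it Step 4.} Suppose that $(C,\mu)$ is not rigid.
Then there is a family of filtered coverings $v_r:C_r\to W$ over a disk $R$, standard for $r=0$, with $v_r$ non-constant.
The moduli of $C_r$ are non-constant too.
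Indeed, a map from a fixed curve onto $W$ does not deform if $g(W)\geq2$.
If $g(W)=1$, it deforms only by translations, and these move the line bundle $\det v_{r*}\cO=\det\cB$, whose degree is negative.

The Rees algebra $\bigoplus_{j\geq0}\cA_j\tau^j$, where $\cA_j=\cA_{n-1}$ for $j\geq n$, defines a flat family over $R\times\bC$.
Its fiber is $C_r$ for $\tau\neq0$, and ${\rm Spec}\,\cB$ for $\tau=0$.
For $r=0$ it is the pull-back, by $t=\tau^n$, of the degeneration in the statement.

Take a line bundle $H$ of large degree on $W$ and a homogeneous basis of $H^0(\cB\otimes H)$.
Lift each basis element of degree $j$ to $H^0(\cA_j\otimes H)\tau^j$, holomorphically in $r$ and in the obvious way for $r=0$.
This gives a map from $R\times\bC$ to a Hilbert scheme.
It is constant on $R\times\{0\}$, and on $\{0\}\times\bC$ it depends only on $\tau^n$.
The points with $\tau\neq0$ go to smooth points.
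So the map lifts to the normalization $B$ of one component, and the lift sends $R\times\{0\}$ to a single point $b$.
The universal family over $B$ is an extension, and every $C_r$ is a limit of its fibers at $b$.
By Lemma \ref{rec} it is not recovered.
\end{proof}

\subsection{Sharpness of the genus bound}

\begin{example}\label{sharp}
Let $n=\lambda k$ with $\lambda\geq2$, and let $g(W)\geq1$.
Suppose that $\pi$ has $s>0$ branch points, all of index $\lambda$,
and that $\mu^k$ rotates by $\epsilon^{-k}$ at each of its fixed points.
Then $C$ is a curve $z^\lambda=\sigma$ in a line bundle over $C'=C/\langle\mu^k\rangle$, and $\mu$ acts linearly on this bundle.

Let $\psi$ be a non-constant function on $C'$ with $\psi\sigma$ holomorphic and $\mu^*\psi=\epsilon^\lambda\psi$.
The automorphism $(z,v,\tau)\mapsto(\epsilon\mu(z),\epsilon^\lambda v,\tau)$ generates a free action of $\bZ/k\bZ$ on the threefold
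$$z^\lambda=(v+\tau\psi)\,\sigma .$$
The quotient, with the map $(t,\tau)=(v^k,\tau)$, is an extension of $(C\times\Delta)/\langle(\mu,\epsilon)\rangle$.
Along $v=c\tau$ its fiber is the curve $z^\lambda=(c+\psi)\sigma$, whose moduli vary with $c$ as in Step 4.
So it is not recovered.

The eigenfunctions in question are the sections of a line bundle of degree $s$ on $W$.
By Riemann--Roch, $\psi$ exists if $g(W)<s$, and also if $g(W)=s$ and $k\geq2$.

For $\lambda=2$ we have $d_W=s$. Thus for $k\geq2$ the conclusion of Theorem \ref{thI} holds
at the general point of the stratum if and only if $g(W)>d_W$.
For $n=2$ the hypothesis of Theorem \ref{thI} is necessary at every point.
Indeed, a non-constant eigenfunction in $H^0(C,D_C)$ either is invariant, or has simple poles and an invariant square.
For general $\lambda$, the bound $d_W=2s(1-1/\lambda)$ is within a factor of two of the truth for these monodromies.
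\end{example}

\section{Recovery at normal crossing fibers}

Let $F$ be as in \S1.2 (C).
In \S5.1 we describe a smoothing of $F$ along each multiple component by a polynomial, and compare the polynomials at a node.
In \S5.2 we show that they are constant. A converse is given in \S5.3.

\subsection{Initial polynomials}

Let $X_T\to T$ be a flat family over a disk, with central fiber $F$ and smooth general fiber.
Locally it is given by $h(x,y,\tau)=0$ with $h(x,y,0)=t$.
The function $h$ is unique up to a unit and a coordinate change, both trivial for $\tau=0$.
We replace $\tau$ by a root whenever necessary, so that the exponents below are integers.

We use the Tschirnhaus transformation, as in Hironaka's theory of maximal contact.
Along a component $W$ of multiplicity $n\geq2$, write $t=\theta y^n$, and let $y=\xi(x,\tau)$ be the zero of $\partial_y^{n-1}h$.
Expand $h=\sum h_l(x,\tau)(y-\xi)^l$, and put
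$$\nu_W=\min_{l\leq n-2}\frac{n}{n-l}\,{\rm ord}_\tau h_l .$$
This is finite because the general fiber is reduced. For $\nu=n\delta\leq\nu_W$, define
$$P_W=\bigl[\tau^{-\nu}h(x,\xi+\tau^\delta Y,\tau)\bigr]_{\tau=0}
=\zeta^n+\alpha_2\zeta^{n-2}+\cdots+\alpha_n,\qquad \zeta=\theta^{1/n}Y .$$
We have $P_W=\zeta^n$ if and only if $\nu<\nu_W$.

The inequality $n\delta\leq\nu_W$ holds exactly when $h\in I^n$ for some ideal $I=(y',\tau^\delta)$ with $y'\equiv y \pmod\tau$.
In that case $I=(\partial_y^{n-1}h,\tau^\delta)$.
So $\nu_W$ does not depend on the choices, and a change of coordinates acts affinely on $Y$.
Since $P_W$ has no term of degree $n-1$, it is a well-defined function on the normal bundle $N$ of $W$, away from the nodes.
Its coefficients in $Y$ are meromorphic at the nodes, and can be computed there in formal coordinates over $\bC((x))$.

We recall that the map from $(\alpha_2,\dots,\alpha_n)$ to the symmetric functions of the critical values of the polynomial
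is weighted homogeneous and finite (the Lyashko--Looijenga map \cite{Lo}).

\begin{lemma}\label{node}
Let $t=x^ay^n$ at a node, where $a<n$, $W=\{y=0\}$ and $W'=\{x=0\}$.
Assume $\nu=n\delta\leq\nu_W$, and also $\nu\leq\nu_{W'}$ if $a\geq2$.

{\rm (i)} In suitable formal coordinates, $h\in(y,\tau^\delta)^n$.
So $P=[\tau^{-\nu}h(x,\tau^\delta Y,\tau)]_{\tau=0}$ is a translate of $P_W$ in $\bC[[x]][Y]$, with leading coefficient $x^a$.

{\rm (ii)} If $a\geq2$, the coefficients $\alpha_j$ of $P_{W'}$ are bounded at the node. They tend to zero if $\nu<\nu_W$.

{\rm (iii)} If $n<2a$, there is $c\in\bC$ such that
$$x^{n-a}P(x,Z/x)\equiv Z^{n-a}(Z-c)^a\pmod x .$$
If $c=0$, the coefficients $\alpha_j$ of $P_W$ are bounded at the node.
\end{lemma}

\begin{proof}
(i) By a change of $y$, remove the part of $\xi$ which is holomorphic in $x$.
Suppose that now $\xi=\xi_k(x)\tau^k+\cdots$ with $k<\delta$ and $\xi_k\neq0$.
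Then $h(x,0,\tau)$ begins with $x^a(-\xi_k)^n\tau^{kn}$.
This has a pole since $a<n$, which is absurd. Hence $\xi\equiv0\pmod{\tau^\delta}$.

(ii) Let $R\subset\bC((y))[[\tau]]$ be the complete local ring of series in the monomials $y^j\tau^m$ with $m\geq0$ and $m+j\delta\geq0$.
By (i), $h=y^nh'$ with $h'\in R[[x]]$, and $h'\equiv x^a$ modulo the terms with $m>0$.
By Weierstrass division, $R[[x]]/(\partial_xh')$ is free of rank $a-1$ over $R$.
The $k$-th coefficient of the characteristic polynomial of $h$ on this module lies in $y^{kn}R$.

Up to sign, this coefficient is the $k$-th symmetric function of the critical values of $h$ in the variable $x$.
Its term in $\tau^{k\nu}$ is therefore the corresponding function for $P_{W'}$.
A monomial $y^j\tau^{k\nu}$ of $y^{kn}R$ has $k\nu+j\delta\geq kn\delta$, that is, $j\geq0$.
So the critical values of $P_{W'}$, and hence its coefficients, are bounded.
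If $\nu<\nu_W$, we use a larger $\delta$ with $\nu<n\delta\leq\nu_W$ and get $j>0$.

(iii) The zero $x=\xi'$ of $\partial_x^{a-1}h'$ lies in $R$, and all its terms have $m>0$.
Remove those with $j\geq0$ by a change of $x$, which does not affect $P$.
The terms with $j\leq-2$ have $m\geq2\delta>\nu/a$. Hence
$$h\in(x-\xi_1,\tau^{\nu/a})^a,\qquad \xi_1=c(\tau)\tau^\delta/y,$$
over $\bC((y))$, for some power series $c(\tau)$.
In the expansion $h=\sum H_l\,(x-\xi_1)^l$, we have $H_l\in y^nR$ and ${\rm ord}_\tau H_l\geq\nu-l\nu/a$.
Only the monomials $y^j\tau^{\nu-j\delta}$ of $H_l$ contribute to $P$. With $c=c(0)$, we get
$$P=\sum_{l\geq0}\ \sum_{j\leq\min(n,\,ln/a)}p_{lj}\,Y^j\,(x-c/Y)^l,\qquad p_{an}=1 .$$
In this range $j-l\leq n-a$, with equality only for $(l,j)=(a,n)$. This gives the congruence.
If $c=0$, every term $x^lY^j=x^{\,l-ja/n}\zeta^j$ has a bounded coefficient.
This remains true after the translation which removes the term $\zeta^{n-1}$.
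\end{proof}

\subsection{Uniqueness of the limit map}

\begin{theorem}\label{thIII}
If every multiple component of $F$ satisfies {\rm (a)} or {\rm (b)},
then any fibration with $\bff^{-1}(b)\cong F$ is recovered at $b$.
\end{theorem}

\begin{proof}
We show that all smoothings $X_T$ have the same limit map.
One of them is $f$, so Lemma \ref{std} will apply.
Fix a connected component of the union of the multiple components.
Let $\nu$ be the minimum of the $\nu_W$ on it, and define all its polynomials $P_W$ with this $\nu$.

{\it Step 1.} We show that the $\alpha_j$ are locally constant on each $W$.
At the nodes which are not descending they are bounded, by Lemma \ref{node}(ii).

Assume (a). Let $w_i$ be the critical values of $P_W$.
At a descending node, for any constant $s$, the discriminant of $P-s$ is holomorphic by Lemma \ref{node}(i).
It equals $\pm n^nx^{(n-1)a_p}\prod_i(w_i-s)$.
So the symmetric functions of the $w_i$ lie in the space in (a), and are constant.
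The finiteness of the Lyashko--Looijenga map gives the claim.

Assume (b). Let $m_j$ be the mean of the $j$-th powers of the roots $Y$ of $P_W$, a meromorphic section of $N^j$.
For $j\leq4$ it has poles of order at most $j$.
At a descending node this follows from Lemma \ref{node}(iii), and at the other nodes from $ja_p/n<j+1$.
Thus $m_j\in H^0(W,L^j)$ for $j=2,3,4$.

At a descending node $p$ put $q_p=(a_p/n)(1-a_p/n)$. This number is less than $1/4$ and determines $a_p$.
With the constant $c_p$ of Lemma \ref{node}(iii), we have at $p$
$$m_2=q_pc_p^2,\qquad m_3^2=(q_p^{-1}-4)\,m_2^3,\qquad m_4=(q_p^{-1}-3)\,m_2^2 .$$
Put $q=(a/n)(1-a/n)$.
The section $m_4-(q^{-1}-3)m_2^2$ vanishes on $E$, hence identically, since $|E|>4e$.
Therefore $c_p=0$ on $E'$.
Then $m_3^2-(q^{-1}-4)m_2^3$ vanishes on $E$ and doubly on $E'$, hence identically.
If $m_2\neq0$, then $m_3/m_2$ is a non-zero holomorphic section of $L(-E')$, contrary to (b).
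So $m_2=0$ and all $c_p$ vanish.
The meromorphic functions $\alpha_j^n$ on $W$ are now bounded, hence constant.

{\it Step 2.} A loop around a node multiplies $\zeta$ by a primitive $n$-th root of unity, because $a_p$ is prime to $n$.
Thus $P_W=\zeta^n+c_W$ with $c_W\in\bC$.
At a node joining two multiple components, apply the second part of Lemma \ref{node}(ii) to $h-c_W\tau^\nu$.
It gives $c_{W'}=c_W$.
So all these constants are equal, and they are non-zero because $\nu$ is attained.

The equation $\tau^{-\nu}h(x,\xi+\tau^\delta Y,\tau)=0$ is therefore smooth over $T$.
It describes the normalization $\overline X_T$ away from the nodes.
The central fiber $\overline X_0$ is reduced, and its normalization is the union of the cyclic coverings
$$C_W:\ \theta Y^n=1$$
of the components. They are totally ramified over the nodes.
For a component of multiplicity one, $C_W$ is its normalization.

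{\it Step 3.} We claim that $X_T$ is locally irreducible at every node.
If both multiplicities are one, this follows from the smoothness of the general fiber.
Otherwise use the notation of Lemma \ref{node}.
Each of $C_W$ and $C_{W'}$ has only one point over the node.
So a factorization would have the form $h=h_1h_2$, with $h_1\equiv x^a$ and $h_2\equiv y^n$ modulo $\tau$, up to units.
Then $x^a$ would divide $P$.
But $P=x^a(Y-\beta)^n+c_W$ for some $\beta\in\bC((x))$, and $\beta$ has no pole because $a<n$.
Hence $P(0,Y)=c_W\neq0$, which proves the claim.

Let $C_0$ be the nodal curve obtained by gluing the $C_W$ over the nodes of $F$.
By the claim there is a finite birational map $C_0\to\overline X_0$.
By the Hurwitz and adjunction formulas,
$$2p_a(C_0)-2=(K_M+F_{\rm red})\cdot F=2g-2 .$$
Both curves have arithmetic genus $g$, so the map is an isomorphism.
The limit map is thus $C_0\to F$, whatever the smoothing.
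\end{proof}

\subsection{A converse and examples}

The next construction is a barking deformation in the sense of Takamura \cite{Ta}.

\begin{prop}\label{bark}
Let $W$ be a component of genus at least two and multiplicity $n$, and let $E$ be the set of its nodes with $a_p=a$, where $a<n$.
Suppose $H^0(W,N(E))\neq0$.
Then some degeneration with the same reduced fiber, multiplicities and normal bundles as $f$
has an extension over a bidisk which has smooth total space and is not recovered.
\end{prop}

\begin{proof}
Take $0\neq\sigma\in H^0(N(E))$.
The leading coefficient $\theta$ of $t$ is a section of $N^{-n}$ with divisor $\sum a_p\,p$. So
$$t_\tau=\theta\,y^{n-a}(y-\tau\sigma)^a$$
is holomorphic on the total space of $N$.
Near a node choose coordinates with $\theta=x^{a_p}$.
For $y$ in a fixed annulus and for small $x$ and $\tau$, we have $t_\tau=x'^{a_p}y^n$, where $x'=x(1-\tau\sigma/y)^{a/a_p}$.
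Use the coordinates $(x',y)$ to glue this piece to the trivial deformation of a neighborhood of the rest of $F$ in $M$.
After shrinking, $(t_\tau,\tau)$ is a proper flat map from a smooth threefold to a bidisk.
For $\tau=0$ it is a degeneration of the required kind.

Along $t=s\tau^n$, for general $s$, the stable limit contains the normalization of the curve $\theta Y^{n-a}(Y-\sigma)^a=s$.
This curve is branched over the points of $W$ where $\theta\sigma^n$ is a fixed non-zero multiple of $s$.
The function $\theta\sigma^n$ is not constant, because $\deg N<0$ forces $\sigma$ to have a pole.
So the branch locus moves with $s$.
By the theorem of de Franchis, there are infinitely many stable limits.
\end{proof}

If all nodes of $W$ are descending, then $N(E)=L(-E')$. So the vanishing in (b) is necessary for such $W$.

\begin{example}
Let $F=(a+1)W+aW'$ with $a\geq6$ and $g(W)\geq2$.
Then $W'$ satisfies (a). On $W$ we have $E'=\emptyset$ and $|E|=(a+1)e>6e$.
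Hence all fibrations are recovered at all fibers with this reduced curve, these multiplicities and these normal bundles
if and only if $H^0(W,L)=0$.
\end{example}

\begin{example}
Let $F=7W_0+6W_1+5W_2$ with $W_0\cdot W_1=18$, $W_0\cdot W_2=5$ and $W_1\cdot W_2=0$.
The self-intersections are $-19$, $-21$ and $-7$.
By Winters' theorem \cite{Wi}, such fibers exist with any genera $g_i$ of the $W_i$, and $g=130+7g_0+6g_1+5g_2$.

The components $W_1$ and $W_2$ have no descending node, so they satisfy (a).
On $W_0$ we have $e=4$, $|E|=18$, $|E'|=5$ and $\deg L(-E')=-1$, so (b) holds.
Thus every fibration is recovered at a fiber of this topological type, whatever its analytic structure,
even when all three components are rational.
\end{example}

\end{document}
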